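\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\def\L{\mathscr{L}}
\def\A{\mathscr{A}}
\def\X{\mathscr{X}}
\def\D{\mathscr{D}}
\def\muX{\mu_{\scriptscriptstyle \X}}

\title{A Short Proof of the Characterization of\\ Random Utility with Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao, Saito, and Sandroni (2025) characterize random utility when some observed alternatives are aggregates whose composition is unobserved and may change with the menu. Their proof builds the distribution of compositions by a recursion over the alternatives in each menu. We give a short proof with no recursion. We keep their way of constructing preferences and specify the composition of each menu by one formula, using a uniform random threshold and a randomly selected aggregate. The proof covers any number of aggregates. When there are several, it needs one fewer underlying alternative in each. It also gives a characterization on an arbitrary collection of menus.
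\end{abstract}

\section{Introduction}

Market data rarely list everything a consumer could have bought. A demand study typically follows selected products and records all other behavior as the choice of an {\it outside option}; the cereal study of \citet{nevo} is a well-known example. What this option contains can differ between consumers and between markets, and the analyst does not see it.

\citet{lss}, henceforth LSS, ask what a random utility model (RUM) over the underlying goods implies for such data. Their main theorem says that it implies exactly two things. Choices from menus of individually recorded goods must follow a RUM ({\it Partial RU-rationality}), and adding aggregates to such a menu cannot raise the share of any of its goods ({\it Limited Monotonicity}). The substance of the theorem is that these conditions are sufficient. One must find a single distribution of preferences and, for each menu, a distribution of compositions that is independent of preferences and reproduces all the observed shares.

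This paper gives a direct proof. It takes about a page, appears in full in Appendix~\ref{sec:proofs}, and relies on no earlier result.

\subsection{Preview of theoretical results}

Consider a set $D$ of cereals and an outside option $a_0$. Let $p(y)$ be the share of cereal $y$ when only $D$ is offered, and let $\rho(y)\le p(y)$ be its share once $a_0$ is added. Following LSS, let the outside option potentially contain a {\it copy} $y'$ of each cereal $y$, which everyone ranks immediately above $y$, and a good $z$, which everyone ranks last. Draw $U$ uniformly from $[0,1]$ and let the outside option consist of
\begin{equation}\label{eq:preview}
\{z\}\cup\{y'\mid y\in D,\ U\,p(y)>\rho(y)\}.
\end{equation}
A consumer whose favorite cereal is $y$ buys it unless $y'$ is available, and no other copy matters to her. The share of $y$ is therefore
\[
p(y)\,\Pr\big(U\,p(y)\le\rho(y)\big)=\rho(y).
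\]
This is the whole argument for one outside option. With several aggregates, one of them is selected at random to hold the copies.

Theorems~\ref{thm:outside} and~\ref{thm:multiple} state the characterization of LSS. We obtain both from Proposition~\ref{prop:main}, which expresses the two conditions as a single family of inequalities, holds on every domain of menus, and uses fewer underlying alternatives. Their vertex representation follows in a few lines (Corollary~\ref{cor:vertex}).

\subsection{Related Literature}\label{sec:literature}

The model and the characterization are due to LSS. The only earlier proofs we know are their general proof (their Appendix A.1) and their separate proof for one outside option (their Appendix D.1). We take two ideas from them: placing a copy immediately above each good, and dividing the diverted consumers among aggregates in proportion to the observed shares.

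The difference lies in the compositions. LSS single out the good that retains the largest fraction of its share and match that share with a two-point distribution. They then treat the other goods one at a time. Each step splits the compositions constructed so far, and one must check that it matches a new share and preserves the old ones. In the general case this is done for each aggregate, and the results are mixed and checked again.\footnote{As printed, the distribution that LSS build for an aggregate $a$ gives weight to the composition in which all aggregates are fully available. That weight goes to the aggregate whose copies are ranked first, which need not be $a$. Restricting the other aggregates to their bottom alternatives repairs the step.} We observe that each consumer responds to just one copy. Hence only the marginal probability that each copy is available matters, and \eqref{eq:preview} sets all these probabilities at once. No distinguished good, induction, or intermediate distribution is needed.

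The threshold itself is a standard device. It is the acceptance test in the rejection method of \citet{vonneumann}, and keeping as many consumers as possible at their original choice is the idea behind maximal coupling \citep{lindvall}. In stochastic choice, \citet{fom} represent choice probabilities by an ordered family of deterministic types, much as the sets in \eqref{eq:preview} are ordered by $U$.

Other related papers study different questions. \citet{br} model random feasibility when the chosen good is observed. \citet{kss} characterize the RUM when the shares of some goods are missing. \citet{drs} test extensions of the RUM in which consumers switch to a default on large menus, a behavior similar to that in Corollary~\ref{cor:vertex}.

\section{Setup}

We use the model and notation of LSS. For a finite set $Z$, write $\L(Z)$ for its linear orders, called rankings, and $\Delta(Z)$ for the probability distributions on it.

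The analyst records choices from a finite set $\A$ of {\it aggregates}, with $|\A|\ge2$. This set is divided into the {\it atomic} aggregates $\A_A$ and the {\it non-atomic} aggregates $\A_N$. Consumers rank a finite set $\X$ of {\it underlying alternatives}.

\begin{definition}
An aggregation correspondence $X$ assigns pairwise disjoint sets $X(a)\subseteq\X$ to the aggregates, with $|X(a)|=1$ for $a\in\A_A$ and $|X(a)|\ge2$ for $a\in\A_N$.
\end{definition}

We identify each atomic aggregate $y$ with its underlying alternative, so that $X(y)=\{y\}$.

\subsection{Datasets and RU-rationalities}

Let $\D$ be a collection of nonempty subsets of $\A$, called menus. A {\it stochastic choice function} $\rho$ specifies a probability distribution $\rho(A,\cdot)$ on each $A\in\D$. A {\it composition} of $A$ is a profile $S=(S_b)_{b\in A}$ with $\emptyset\ne S_b\subseteq X(b)$. A {\it composition distribution} $\lambda$ specifies a distribution $\lambda_A$ over the compositions of each $A\in\D$.

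\begin{definition}\label{def:ru}
The function $\rho$ is RU-rational given $X$ if there are $\muX\in\Delta(\L(\X))$ and a composition distribution $\lambda$ such that, whenever $a\in A\in\D$,
\[
\rho(A,a)=\sum_S\lambda_A(S)\,\muX\Big(\succ\ \Big|\ \text{the $\succ$-best element of }\textstyle\bigcup_{b\in A}S_b\text{ lies in }S_a\Big).
\]
It is RU-rational if it is RU-rational given some $X$.
\end{definition}

In words, a consumer draws a ranking from $\muX$ and, independently, a composition from $\lambda_A$. She takes the best available alternative, and we say that she {\it chooses} the aggregate containing it.

\begin{definition}
The function $\rho$ is partially RU-rational if some $\mu\in\Delta(\L(\A_A))$ satisfies $\rho(D,y)=\mu(y\text{ is best in }D)$ for all $D\in\D$ with $D\subseteq\A_A$ and all $y\in D$.
\end{definition}

\section{Characterization}

For the two theorems, we assume that if $A\in\D$ and $A\cap\A_A\neq\emptyset$, then $A\cap\A_A\in\D$. The full domain $2^{\A}\setminus\{\emptyset\}$ has this property. All conditions are imposed only on menus in $\D$. We also use the following assumption of LSS.

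\smallskip
\noindent\textbf{Assumption (Richness):} $|\X|\ge|\A|^2$.
\smallskip

We begin with a single outside option.

\begin{theorem}[LSS, Theorem 3.1]\label{thm:outside}
Suppose that Richness holds and $\A_N=\{a_0\}$. Then $\rho$ is RU-rational if and only if both of the following hold:
\begin{itemize}
\item[(i)] (Limited Monotonicity) $\rho(D\cup\{a_0\},y)\le\rho(D,y)$ whenever $y\in D\subseteq\A_A$;
\item[(ii)] (Partial RU-rationality) $\rho$ is partially RU-rational.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{sec:proofs}. An example shows how the construction works.

\begin{example}
Cereals $x$ and $y$ split the market equally when offered alone. After $a_0$ is added, their shares fall to $0.4$ and $0.1$. By \eqref{eq:preview}, the outside option is $\{z\}$ with probability $0.2$, $\{z,y'\}$ with probability $0.6$, and $\{z,x',y'\}$ with probability $0.2$. Consumers who prefer $x$ buy it in the first two cases, which gives the share $0.5\times0.8=0.4$. Consumers who prefer $y$ buy it only in the first case, which gives $0.5\times0.2=0.1$.
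\end{example}

\subsection{Multiple non-atomic aggregates}

The general theorem places no restriction on $\A_N$.

\begin{theorem}[LSS, Theorem 3.5]\label{thm:multiple}
Suppose that Richness holds. Then $\rho$ is RU-rational if and only if both of the following hold:
\begin{itemize}
\item[(i)] (Limited Monotonicity) $\rho(D\cup E,y)\le\rho(D,y)$ whenever $y\in D\subseteq\A_A$ and $E\subseteq\A_N$;
\item[(ii)] (Partial RU-rationality) $\rho$ is partially RU-rational.
\end{itemize}
\end{theorem}

\subsection{Given correspondences and arbitrary domains}

Both conditions express the same restriction: the share of an atomic aggregate is at most the fraction of consumers who rank it first among the atomic aggregates on the menu. We prove the characterization in this form, which needs no assumption on the domain.

\begin{proposition}\label{prop:main}
Let $\D$ be arbitrary, and let $X$ satisfy $|X(a)|\ge|\A_A|+1$ for all $a\in\A_N$. Then $\rho$ is RU-rational given $X$ if and only if there is $\mu\in\Delta(\L(\A_A))$ such that
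\begin{equation}\label{eq:bound}
\rho(A,y)\le\mu(y\text{ is best in }A\cap\A_A)\qquad\text{for all }A\in\D\text{ and }y\in A\cap\A_A.
\end{equation}
The ``only if'' direction holds for every $X$.
\end{proposition}

\begin{remark}
LSS use $|\A_A|+1$ underlying alternatives for a single outside option and $|\A_A|+2$ per non-atomic aggregate in general (their Theorems 3.3 and C.2). Proposition~\ref{prop:main} shows that the smaller number always suffices. Their Theorem 3.3 also shows that it cannot be lowered, even for a single outside option. We do not use that fact.
\end{remark}

\subsection{Vertex representation}

Call a deterministic choice function $c$ on $\D$ {\it admissible} if there is a ranking of $\A_A$ such that, for every menu $A$, the choice $c(A)\in A$ is either non-atomic or the best element of $A\cap\A_A$. These are the vertices in Theorems 3.2 and C.1 of LSS.

\begin{corollary}\label{cor:vertex}
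Under Richness, and on any domain, $\rho$ is RU-rational if and only if it is a mixture of admissible choice functions.
\end{corollary}

\section{Summary}

Once every good has a copy ranked immediately above it, a consumer's choice turns on whether the copy of her favorite good is available. Limited Monotonicity says that the availability rates needed to match the data lie between zero and one. A uniform threshold produces all these rates simultaneously, and an independent draw allocates the diverted consumers among the aggregates. This proves the characterization of LSS in full.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:main}}

For a menu $A$, write $D=A\cap\A_A$ and $E=A\cap\A_N$.

\medskip
\noindent\textbf{Only if direction:} Let $\mu$ be the distribution that $\muX$ induces on rankings of $\A_A$. All of $D$ is available in every composition of $A$. A consumer who chooses $y\in D$ must therefore rank $y$ first in $D$, which gives \eqref{eq:bound}.

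\medskip
\noindent\textbf{If direction:} Let $\mu$ satisfy \eqref{eq:bound}.

\smallskip
\noindent\textit{Rankings.} For each $a\in\A_N$, pick $|\A_A|+1$ distinct elements of $X(a)$: an element $z_a$, and a copy $y_a$ of each $y\in\A_A$. Draw a ranking of $\A_A$ from $\mu$ and extend it to $\X$ as follows. Insert the copies of each $y$ immediately above $y$, put the elements $z_a$ at the very bottom, and put any remaining alternatives just above them. Within each of these groups, use any fixed order. Let $\muX$ be the distribution of the extended ranking.

\smallskip
\noindent\textit{Compositions.} Fix $A\in\D$. Let $p(y)=\mu(y\text{ is best in }D)$ for $y\in D$, and let $r=\sum_{a\in E}\rho(A,a)$. If $E=\emptyset$, both sides of \eqref{eq:bound} sum to one over $y\in A$. Thus $\rho(A,\cdot)=p$, and the only composition of $A$ reproduces the data.

Suppose that $E\neq\emptyset$. Draw $U$ uniformly from $[0,1]$, and draw $\alpha\in E$ so that
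\[
r\,\Pr(\alpha=a)=\rho(A,a)\quad\text{for all }a\in E
\]
(if $r=0$, any distribution will do). Take $U$, $\alpha$, and the ranking to be independent. Let $\lambda_A$ be the distribution of the composition with $S_y=\{y\}$ for $y\in D$, $S_b=\{z_b\}$ for $b\in E\setminus\{\alpha\}$, and
\[
S_\alpha=\begin{cases}
\{z_\alpha\}\cup\{y_\alpha\mid y\in D,\ U\,p(y)>\rho(A,y)\}&\text{if }D\ne\emptyset,\\
X(\alpha)&\text{if }D=\emptyset.
\end{cases}
\]

\smallskip
\noindent\textit{Choice probabilities.} If $D=\emptyset$, the consumer chooses $\alpha$, because $|X(\alpha)|\ge2$ and so $X(\alpha)$ has an element ranked above every $z_b$. Here $r=1$, so $\alpha$ has distribution $\rho(A,\cdot)$, as required.

If $D\neq\emptyset$, let $Y$ be her best element of $D$. The copies of the other elements of $D$ rank below $Y$, as does every $z_b$. So she chooses $Y$ if $U\,p(Y)\le\rho(A,Y)$, and otherwise she takes $Y_\alpha$ and thereby chooses $\alpha$. Hence each $y\in D$ is chosen with probability
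\[
p(y)\,\Pr\big(U\,p(y)\le\rho(A,y)\big)=\min\{p(y),\rho(A,y)\}=\rho(A,y).
\]
The first equality holds also when $p(y)=0$, and the second is \eqref{eq:bound}. The event that she chooses $\alpha$ has the remaining probability $r$. It depends only on $(Y,U)$, so it is independent of $\alpha$. Hence each $a\in E$ is chosen with probability $r\Pr(\alpha=a)=\rho(A,a)$. \qed

\subsection{Proof of Theorem \ref{thm:outside} and Theorem \ref{thm:multiple}}

By Richness, there is an $X$ that gives each non-atomic aggregate $|\A|\ge|\A_A|+1$ alternatives. By Proposition~\ref{prop:main}, $\rho$ is therefore RU-rational if and only if \eqref{eq:bound} holds for some $\mu$.

On a menu contained in $\A_A$, both sides of \eqref{eq:bound} sum to one, so the inequalities are equalities. On these menus, \eqref{eq:bound} is thus Partial RU-rationality with the distribution $\mu$. Given this, the right side of \eqref{eq:bound} at any other menu $D\cup E$ equals $\rho(D,y)$, so the remaining inequalities are Limited Monotonicity. This proves Theorem~\ref{thm:multiple}, and Theorem~\ref{thm:outside} is the case $\A_N=\{a_0\}$. \qed

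\subsection{Proof of Corollary \ref{cor:vertex}}

An admissible choice function satisfies \eqref{eq:bound} with $\mu$ concentrated on its ranking. Since \eqref{eq:bound} is linear in $(\rho,\mu)$, every mixture of such functions satisfies it too. Under Richness, the mixture is RU-rational by Proposition~\ref{prop:main}.

Conversely, given a rationalization of $\rho$, draw one ranking from $\muX$ and, independently, one composition from each $\lambda_A$. The resulting choices form an admissible choice function $c$, and $\Pr(c(A)=a)=\rho(A,a)$ by Definition~\ref{def:ru}. \qed

\end{document}
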